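\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{exa}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\pd}[2]{\frac{\partial #1}{\partial #2}}

\begin{document}

\title[Genericity of the infinitesimal Lipschitz condition]{A short proof of the genericity of the infinitesimal Lipschitz condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Gaffney's theorem that the infinitesimal Lipschitz condition $iL_A$ is generic in a family of hypersurfaces. The proof applies a derivation of the field $\C$ to the coefficients of a pair of curves and then uses Nakayama's lemma.
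\end{abstract}

\maketitle

\section{Introduction}

In \cite{G10,G13}, Gaffney developed an infinitesimal approach to the Lipschitz equisingularity of a family $F(z,y)=0$ of isolated hypersurface singularities. The main result of \cite{G13}, Theorem 4.3 there, is that the condition called $iL_A$ holds on a dense Zariski open subset of the parameter space $Y$. In this paper we give a simpler proof.

The original proof is modeled on Teissier's proof of the idealistic Bertini theorem \cite{T}. It first treats separately the pieces of the cosupport of a module on $X\times_YX$, where $X$ is the total space of the family. It then passes to a normalized blow-up of $X\times_YX\times\mathbb{P}^1$, and differentiates the equation of $X$ in coordinates adapted to each component of the exceptional divisor that dominates $Y$. Gaffney and da Silva extended this argument to arbitrary codimension in \cite{GS19}. In \cite{GS20} they gave a second proof, which rests on Mostowski's theory of Lipschitz stratifications \cite{M}.

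We keep the central idea of Teissier and Gaffney: differentiate $F=0$ in the direction of $Y$, by an operator that does not lower orders of vanishing. What changes is the operator. At a sufficiently general point of $Y$, the effect of $\partial/\partial y_j$ on the Taylor coefficients of $F$ is that of a derivation of the field $\C$. Such a derivation acts on the coefficients of \emph{every} curve through the point, and it obviously does not lower orders. So we can check the definition of $iL_A$ directly, one curve at a time, with no blow-up, no stratification theory and no division into cases. Derivations of $\C$ that are compatible with given holomorphic functions at generic points are a known tool in model theory; see Wilkie \cite{W}.

In section 2 we recall the integral closure of a module. The one result quoted there is the equivalence of its two usual definitions, which we use only to pass from one good point of $Y$ to a Zariski open set of them.

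In section 3 we recall the $iL$ conditions and write out what they say along a curve.

In section 4 we prove the genericity theorem. The singularities need not be isolated. We end with an example, not needed for the proof, which shows that the stronger condition $iL_{m_Y}$ is not generic. This question was left open in \cite{G13}.

\section{The integral closure of modules}

Let $Z$ be a reduced complex analytic space, $x\in Z$, and $M$ a submodule of $\cO_{Z,x}^p$. By a \emph{curve} we mean an analytic germ $\Phi\colon(\C,0)\to(Z,x)$. Write $\Phi^*M$ for the submodule of $\C\{t\}^p$ generated by the $m\circ\Phi$ with $m\in M$.

\begin{definition}[\cite{G92}]
The \emph{integral closure} $\overline M$ consists of the $h\in\cO_{Z,x}^p$ such that $h\circ\Phi\in\Phi^*M$ for every curve $\Phi$.
\end{definition}

Throughout, $R=\C[[t]]$. Since $R$ is faithfully flat over $\C\{t\}$, we have $h\circ\Phi\in\Phi^*M$ if and only if $h\circ\Phi$ lies in the $R$-span of $\Phi^*M$.

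The other usual definition is algebraic. View the elements of $\cO_{Z,x}^p$ as linear forms in $\cO_{Z,x}[T_1,\dots,T_p]$, and take products of modules in this ring. Then, for $M\subset N\subset\cO_{Z,x}^p$,
\begin{equation}\label{eq:red}
N\subset\overline M\quad\Longleftrightarrow\quad MN^d=N^{d+1}\ \text{ for some } d\ge0 .
\end{equation}
See \cite[\S2]{LT} for ideals and \cite[\S\S1, 3]{GK} for modules. We need only the following familiar consequence.

\begin{lemma}\label{lem:open}
If $\cM\subset\cN\subset\cO_Z^p$ are coherent sheaves, then the points $x$ with $\cN_x\not\subset\overline{\cM_x}$ form a closed analytic subset of $Z$.
\end{lemma}

\begin{proof}
By \eqref{eq:red}, this set is the intersection of the supports of the coherent sheaves $\cN^{d+1}/\cM\cN^d$.
\end{proof}

\section{The double of an ideal and the $iL$ conditions}

\noindent\emph{Setup.} Let $Y$ be a connected open subset of $\C^k$, identified with $0\times Y\subset\C^{n+1}\times Y$. Write $w=(z,y)$ for the coordinates on $\C^{n+1}\times Y$. Let $F$ be holomorphic on a neighborhood of $Y$ and vanish on $Y$, and put $X=F^{-1}(0)$. In $\cO_X$ consider the ideals
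\[
J_z=\Bigl(\pd{F}{z_1},\dots,\pd{F}{z_{n+1}}\Bigr),\qquad
J_Y=\Bigl(\pd{F}{y_1},\dots,\pd{F}{y_k}\Bigr),\qquad J=J_z+J_Y,
\]
and $m_Y=(z_1,\dots,z_{n+1})$. In \cite{G13} it is also assumed that $Y$ is the singular set of $X$ and that the fibers have isolated singularities. We need neither assumption.

Let $Z=X\times_YX$, with its reduced structure and its projections $\pi_1,\pi_2$ to $X$. We regard $Y$ as a subset of $Z$ by the diagonal embedding. For $b\in Y$ and $h\in\cO_{X,b}$, the \emph{double} of $h$ is
\[
h_D=(h\circ\pi_1,\,h\circ\pi_2)\in\cO_{Z,b}^2 .
\]
The double $I_D$ of an ideal $I$ is the submodule generated by all $h_D$ with $h\in I$.

\begin{definition}[\cite{G13}]
The condition $iL_A$ holds at $b\in Y$ if $(J_Y)_D\subset\overline{(J_z)_D}$ at $b$. The condition $iL_{m_Y}$ holds at $b$ if $(J_Y)_D\subset\overline{(m_YJ_z)_D}$ at $b$.
\end{definition}

In \cite{G13} each condition is given in two equivalent forms. The other form of $iL_A$, which explains the name, says that $J_Y$ lies in the Lipschitz saturation of $J_z$ relative to $Y$.

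We multiply pairs componentwise, so that $h\mapsto h_D$ is a ring homomorphism. Put $\Delta_i=w_i\circ\pi_2-w_i\circ\pi_1$. The following generators go back to \cite{G10}.

\begin{lemma}\label{lem:gen}
If $I=(h_1,\dots,h_r)\subset\cO_{X,b}$, then $I_D$ is generated by the elements $(h_l)_D$ and $(0,\Delta_i)\,(h_l)_D$.
\end{lemma}

\begin{proof}
For $g\in\cO_{X,b}$ we have
\[
g_D=(g\circ\pi_1)(1,1)+(0,\,g\circ\pi_2-g\circ\pi_1),
\]
and $g\circ\pi_2-g\circ\pi_1$ lies in the ideal of the $\Delta_i$. Taking $g=1$ and $g=w_i$ for the reverse inclusion, we see that the $g_D$ generate the same module as $(1,1)$ and the $(0,\Delta_i)$. Now use $(gh_l)_D=g_D(h_l)_D$.
\end{proof}

In particular, the doubles of $J_z$ and $J$ at the points of $Y$ are the stalks of two coherent subsheaves of $\cO_Z^2$, the first contained in the second.

Given a curve $\Phi\colon(\C,0)\to(Z,b)$, let $\fa\subset tR$ be the ideal generated by the $\Delta_i\circ\Phi$, and put
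\[
B=\{(u,v)\in R\times R: u-v\in\fa\},\qquad \fm=B\cap(tR\times tR).
\]
Then $B$ is a ring. It is local with maximal ideal $\fm$: if $(u,v)\in B\setminus\fm$, then $u$ and $v$ are units and $u^{-1}-v^{-1}=(v-u)/uv\in\fa$. The curve defines a ring homomorphism
\[
\theta\colon\cO_{X,b}\to B,\qquad \theta(h)=h_D\circ\Phi .
\]

\begin{cor}\label{cor:curve}
For ideals $I,K\subset\cO_{X,b}$, we have $K_D\subset\overline{I_D}$ if and only if $\theta(K)B\subset\theta(I)B$ for every curve $\Phi$.
\end{cor}

\begin{proof}
The ring $B$ is the $R$-span of $(1,1)$ and the $(0,\Delta_i\circ\Phi)$. So by Lemma \ref{lem:gen} the $R$-span of $\Phi^*(I_D)$ is the ideal $\theta(I)B$, and likewise for $K$.
\end{proof}

\section{The genericity theorem}

A \emph{derivation of $\C$} is an additive map $\C\to\C$ that satisfies the Leibniz rule. It is not required to be continuous or $\C$-linear.

\begin{lemma}\label{lem:der}
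There are a point $b\in Y$ and derivations $\delta_1,\dots,\delta_k$ of $\C$ such that, if $F=\sum_\alpha c_\alpha(w-b)^\alpha$ is the Taylor expansion at $b$, then
\[
\pd{F}{y_j}=\sum_\alpha\delta_j(c_\alpha)\,(w-b)^\alpha\qquad(1\le j\le k).
\]
\end{lemma}

\begin{proof}
Let $A\subset\cO(Y)$ be the $\mathbb{Q}$-algebra generated by the restrictions to $Y$ of $F$ and its partial derivatives of all orders. It is countable and stable under each $\partial/\partial y_j$. Since $Y$ is connected, the zero set of a nonzero element of $A$ is closed and nowhere dense. By Baire's theorem, some $b\in Y$ lies in none of these zero sets. Evaluation at $b$ is then injective on $A$, so
\[
\delta_j\bigl(a(b)\bigr)=\pd{a}{y_j}(b)\qquad(a\in A)
\]
defines a derivation of a subring of $\C$. Extend it to the fraction field by the quotient rule, then by zero on a transcendence basis of $\C$ over that field, and finally across the remaining algebraic extension, which is separable \cite[VIII, \S5]{L}.

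For $a=(\partial^\alpha F/\alpha!)|_Y$ we have $a(b)=c_\alpha$, and $(\partial a/\partial y_j)(b)$ is the corresponding Taylor coefficient of $\partial F/\partial y_j$.
\end{proof}

\begin{theorem}\label{thm:main}
The points at which $iL_A$ holds form a dense Zariski open subset of $Y$.
\end{theorem}

\begin{proof}
Since $J_D=(J_z)_D+(J_Y)_D$, the condition says that $J_D\subset\overline{(J_z)_D}$. By Lemma \ref{lem:open}, it fails on a closed analytic subset of the connected manifold $Y$. So it suffices to prove it at one point. We take the point $b$ of Lemma \ref{lem:der}, fix a curve $\Phi\colon(\C,0)\to(Z,b)$, and use the notation of Corollary \ref{cor:curve}.

Let $\delta_j$ act on $R$ through the coefficients: $\delta_j(\sum u_dt^d)=\sum\delta_j(u_d)t^d$. This is a derivation of $R$ that maps each $t^dR$ into itself, and so preserves every ideal, in particular $\fa$ and $tR$. Acting on both components, it gives a derivation of $B$ with $\delta_j\fm\subset\fm$.

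Put $\xi_i=\theta(w_i-w_i(b))\in\fm$. Since $F$ vanishes on $X$, we have $\sum_\alpha c_\alpha\xi^\alpha=0$. Only finitely many terms contribute to each power of $t$, so we may apply $\delta_j$ term by term. By the Leibniz rule and Lemma \ref{lem:der},
\[
0=\sum_\alpha\delta_j(c_\alpha)\,\xi^\alpha+\sum_\alpha c_\alpha\,\delta_j(\xi^\alpha)
=\theta\Bigl(\pd{F}{y_j}\Bigr)+\sum_i\theta\Bigl(\pd{F}{w_i}\Bigr)\,\delta_j\xi_i .
\]
As $\delta_j\xi_i\in\fm$, this shows that $\theta(\partial F/\partial y_j)\in\fm\,\theta(J)B$ for every $j$. Hence
\[
\theta(J)B=\theta(J_z)B+\fm\,\theta(J)B ,
\]
and Nakayama's lemma gives $\theta(J)B=\theta(J_z)B$. By Corollary \ref{cor:curve}, $iL_A$ holds at $b$.
\end{proof}

\begin{rem}
The proof never uses that the two components of $\Phi$ have the same $y$-coordinates. So the theorem also holds in the stronger form in which $X\times_YX$ is replaced by $X\times X$. The proof also applies when $F$ takes values in $\C^p$: generate $A$ from all components of $F$, and read $J_z$, $J_Y$, $J$ as submodules of $\cO_X^p$ and their images under $\theta$ as subsets of $B^p$. This recovers the genericity theorem of \cite{GS19}.
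\end{rem}

Finally, we show that $iL_A$ cannot be replaced by $iL_{m_Y}$ in Theorem \ref{thm:main}, even under the hypotheses of \cite{G13}.

\begin{exa}
Let $Y=\C\setminus\{0,1\}$ and $F=(z_2^2-z_1^3)(yz_2^2-z_1^3)$. Each fiber consists of two cusps that meet only at the origin, and $Y$ is the singular set of $X$. For any $b\in Y$, consider the curve
\[
\Phi(t)=\bigl((t^2,t^3,b),\,(bt^2,bt^3,b)\bigr).
\]
Here $\fa=t^2R$, $\theta(z_1)=t^2(1,b)$ and $\theta(z_2)=t\,\theta(z_1)$. Moreover
\[
\theta\Bigl(\pd{F}{z_2}\Bigr)=2(b-1)t^9\,(1,-b^4),\qquad
\theta\Bigl(\pd{F}{z_1}\Bigr)=-\frac{3t}{2}\,\theta\Bigl(\pd{F}{z_2}\Bigr).
\]
Thus $\theta(m_YJ_z)B$ is generated by $e=2(b-1)t^{11}(1,-b^5)$, which is not a zero divisor in $R\times R$. On the other hand,
\[
\theta\Bigl(\pd{F}{y}\Bigr)=(b-1)t^{12}\,(0,-b^4)=\Bigl(0,\frac{t}{2b}\Bigr)\,e ,
\]
and $(0,t/2b)\notin B$. By Corollary \ref{cor:curve}, $iL_{m_Y}$ fails at every point of $Y$.
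\end{exa}

\end{document}
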